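\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{ques}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title[Density for Orientation-Reversing Homeomorphisms]{Rational and Polynomial Density for Orientation-Reversing Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an orientation-reversing homeomorphism $f$ of $\C$ such that on no closed disc are the polynomials, or even the rational functions, in $z$ and $f$ dense in the continuous functions. This disproves a conjecture of O'Farrell and Preskenis. The map is bi-H\"older, and its graph is a uniform limit of Lagrangian graphs. We also prove that the conjecture becomes true, for every $f$, once continuous roots of polynomials are admitted.
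\end{abstract}
\maketitle

\section{Introduction}

Let $f:\C\to\C$ be continuous and $X\subset\C$ be compact. Borrowing terminology from Gupta and Shafikov \cite{GuSh}, we call $\{z,f\}$ a {\em PD-basis} of $\cont(X)$ if the holomorphic polynomials in $z$ and $f$ are uniformly dense in $\cont(X)$. We call it an {\em RD-basis} if this holds for the quotients $P(z,f)/Q(z,f)$ whose denominators have no zeros on $X$.

By the Weierstrass theorem, $\{z,\bar z\}$ is a PD-basis. Wermer \cite{We64} showed that one may add to $\bar z$ any function with Lipschitz constant less than $1$. Preskenis \cite{Pr72} proved that every orientation-reversing $\cont^1$-immersion of a closed disc gives an RD-basis. O'Farrell and Preskenis \cite{OP80,OP84,OP89} obtained polynomial density for all orientation-reversing diffeomorphisms of the plane, and for homeomorphisms that are smooth and nonsingular off a suitably small closed set. The conjecture behind their work, which to our knowledge has remained open, is that smoothness plays no role:

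\begin{quote}
{\em If $f$ is an orientation-reversing homeomorphism of $\C$, then $\{z,f\}$ is a PD-basis of $\cont(X)$ for every compact $X\subset\C$.}
\end{quote}

We show that this is false, even locally and even for rational functions. Write $\Gamma_X(f)=\{(z,f(z)):z\in X\}$ for the graph of $f$ over $X$.

\begin{theorem}\label{thm_main}
There is an orientation-reversing homeomorphism $f$ of $\C$ onto itself, with $\sup|f(z)-\bar z|$ as small as we please, that has the following properties.
\begin{enumerate}
\item For no closed disc $D$ is $\{z,f\}$ an RD-basis, and hence for none is it a PD-basis, of $\cont(D)$.
\item For every closed disc $D$, the intersection of all pseudoconvex open neighbourhoods of $\Gamma_D(f)$ has nonempty interior in $\C^2$. In particular, so does the rational hull of $\Gamma_D(f)$.
\item Both $f$ and $f^{-1}$ are locally H\"older continuous, and both are uniform limits of real-analytic area-preserving diffeomorphisms.
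\end{enumerate}
\end{theorem}

A map with property (1) cannot be Lipschitz (Proposition \ref{prop_lip}). On the other hand, reversal of orientation does by itself imply an approximation theorem. The quadratic polynomial
\[
 g_a(z)=(z-a)(f(z)-f(a))
\]
in $z$ and $f$ has winding number $1-1=0$ along circles centred at $a$. Such a circle generates the fundamental group of $\{(z,a):z\neq a\}$, so $g_a(z)$ has a continuous logarithm $G(z,a)$ on this set. For $t>0$, put $g_a^t(z)=e^{tG(z,a)}$ and $g_a^t(a)=0$. This function is continuous in $(z,a)\in\C^2$.

\begin{theorem}\label{thm_roots}
Let $f$ be any orientation-reversing homeomorphism of $\C$, and let $X\subset\C$ be compact. Then the functions $g_a^{1/n}$, where $a\in\C$ and $n=1,2,\dots$, span a dense subspace of $\cont(X)$.
\end{theorem}

This tells us exactly which maps satisfy the conjecture.

\begin{cor}\label{cor_crit}
Let $f$ be as in Theorem \ref{thm_roots}. Then $\{z,f\}$ is a PD-basis of $\cont(X)$ for every compact $X$ if and only if each $g_a$ is a locally uniform limit of functions $e^{P(z,f)}$, with $P$ a polynomial.
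\end{cor}

Our setting resembles that of \cite{GuSh}. There, a density problem is converted into one about the convexity of an embedded manifold, rational convexity is identified with isotropy by the theorem of Duval and Sibony \cite{DuSi95}, and the flexibility of isotropic embeddings is brought to bear. The conjecture fits this scheme. If $f$ is an orientation-reversing diffeomorphism, take any positive area form on the $z$-plane and add to it the positive area form on the $w$-plane given by the push-forward measure. The sum is a K\"ahler form for which the graph of $f$ is Lagrangian. When $f$ preserves area, we may use the standard form. Thus the conjecture predicts, in particular, a Duval--Sibony theorem for certain $\cont^0$-Lagrangians.

For Theorem \ref{thm_main}, we use flexibility to destroy convexity rather than to create it. A rapid corrugation keeps a graph Lagrangian, but the pseudoconvex hull of a thin tube around the new graph contains a thick tube around the old one. Corrugating alternately in the two variables, we obtain a homeomorphism in the limit. Its graph is the image of the Lagrangian plane $\{w=\bar z\}$ under $(z,w)\mapsto(z,f(\bar w))$, which is a uniform limit of symplectomorphisms. So the Duval--Sibony theorem has no analogue for $\cont^0$-Lagrangians, even locally.

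For an analogy with Theorem \ref{thm_roots}, let the area form above shrink to a point mass at $a$. The K\"ahler potential becomes $\log|(z-a)(w-f(a))|$, and isotropy becomes the single-valuedness of $G$. This form of the condition needs no derivatives.

The iteration is in the spirit of Nash \cite{Na54}. The parabolic discs in Lemma \ref{lem_one} are adapted from the classical proof of Bochner's tube theorem (see \cite[Section 2.5]{Ho90}). The use of $g_a$ together with the Cauchy transform is due to Wermer \cite{We64}. The results of \cite{GuSh} and \cite{DuSi95} give context for the constructions, but our proofs use only textbook facts.

Section \ref{sec_prelim} fixes notation and records two elementary lemmas. The corrugations are studied in Section \ref{sec_corr} and iterated in Section \ref{sec_main}. Theorem \ref{thm_roots} and its corollary are proved in Section \ref{sec_roots}. We close with some positive examples and open questions.

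\section{Preliminaries}\label{sec_prelim}

Throughout, $(z,w)$ are the coordinates of $\C^2$ and $z=x+iy$. In addition:
\begin{itemize}
\item $B(p;r)$ and $\overline B(p;r)$ are the open and closed Euclidean balls, in $\C$ or $\C^2$.
\item $\|\cdot\|$ is the supremum norm on $\C$.
\item $\osc(f;r)=\sup\{|f(z)-f(z')|:|z-z'|\le r\}$.
\item $V(f;\eps)=\{(z,w):|w-f(z)|\le\eps\}$ is the vertical tube around the graph of $f$.
\item $H(f;\delta)=\{(z,w):|z-f^{-1}(w)|\le\delta\}$ is the horizontal tube around the graph of a homeomorphism $f$.
\item $\iota(z,w)=(w,z)$. Note that $V(f^{-1};\delta)=\iota H(f;\delta)$.
\end{itemize}
An open set $\Omega\subsetneq\C^2$ is pseudoconvex if $-\log\dist(\cdot,\C^2\setminus\Omega)$ is plurisubharmonic on $\Omega$. The complement of the zero set of a polynomial is pseudoconvex (see \cite[Section 2.6]{Ho90}). The rational hull of a compact set $K$ consists of the points $p$ such that every polynomial vanishing at $p$ has a zero on $K$.

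\begin{remark}\label{rmk_rel}
For $E,E'\subset\C^2$ and $r>0$, we write $E\prec_r E'$ if, for each $p\in E$, every pseudoconvex open set that contains $E'\cap\overline B(p;r)$ also contains $p$. This relation is preserved by translations and unitary maps. Moreover,
\[
 E\prec_r E'\ \text{ and }\ E'\prec_{r'}E''\quad\Longrightarrow\quad E\prec_{r+r'}E''.
\]
Indeed, if $p\in E$, a pseudoconvex open set containing $E''\cap\overline B(p;r+r')$ contains every point of $E'\cap\overline B(p;r)$, and therefore $p$.
\end{remark}

The first lemma is the standard link between density and convexity.

\begin{lemma}\label{lem_hull}
Suppose that $p$ lies in every pseudoconvex open neighbourhood of $K=\Gamma_X(f)$. Then $p$ lies in the rational hull of $K$. If $p\notin K$, then $\{z,f\}$ is not an RD-basis of $\cont(X)$.
\end{lemma}

\begin{proof}
If a polynomial $Q$ has no zeros on $K$, then $\{Q\neq0\}$ is a pseudoconvex neighbourhood of $K$, so $Q(p)\ne0$. This is the first claim. Now let $R=P/Q$ with such a $Q$. The polynomial $P-R(p)Q$ vanishes at $p$, hence somewhere on $K$, and so $|R(p)|\le\max_K|R|$. If these quotients were dense, $R\mapsto R(p)$ would extend to a character of $\cont(K)$, that is, to evaluation at some $q\in K$. Testing on the coordinates gives $p=q\in K$.
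\end{proof}

\begin{lemma}\label{lem_gauss}
Let $\gamma:\rl\to\C$ be $L$-Lipschitz and $\kappa>0$. There is an entire function $P$ such that $|P(\tau)-\gamma(t)|\le3L\kappa$ whenever $t\in\rl$, $\tau\in\C$ and $|\tau-t|\le\kappa$.
\end{lemma}

\begin{proof}
Set
\[
 P(\tau)=\frac1{\kappa\sqrt\pi}\int_\rl\gamma(s)e^{-(\tau-s)^2/\kappa^2}\,ds.
\]
The kernel has integral $1$ for every complex $\tau$. So, for $|\operatorname{Im}\tau|\le\kappa$,
\[
 |P(\tau)-\gamma(\operatorname{Re}\tau)|\le\frac{eL\kappa}{\sqrt\pi}\int_\rl|v|e^{-v^2}dv=\frac{eL\kappa}{\sqrt\pi}\le2L\kappa.
\]
It remains to note that $|\gamma(\operatorname{Re}\tau)-\gamma(t)|\le L\kappa$.
\end{proof}

\section{Lagrangian Corrugations}\label{sec_corr}

We corrugate the graph of $f$ by composing $f$ with a shear. Shears preserve area and orientation, so this takes Lagrangian graphs to Lagrangian graphs. The point of the next lemma is that $\eps$ may be far smaller than $\delta$.

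\begin{lemma}\label{lem_one}
Let $f:\C\to\C$ be $L$-Lipschitz, with $L\ge1$. Let $\delta,\eps\in(0,1]$ and $0<\eta\le(\eps/(50L))^2$. Put
\[
 S(z)=z+i\delta\cos(x/\eta),\qquad S'(z)=z+\delta\cos(y/\eta),
\]
and $r=\osc(f;2\delta)+\eps$. Then, for every $t_0\in[-1,1]$,
\begin{align}
 V\big(f(\cdot+i\delta t_0);\eps/2\big)&\prec_r V(f\circ S;\eps),\label{eq_S}\\
 V\big(f(\cdot+\delta t_0);\eps/2\big)&\prec_r V(f\circ S';\eps).\label{eq_S'}
\end{align}
\end{lemma}

\begin{proof}
Relation \eqref{eq_S'} follows from \eqref{eq_S} for the function $z\mapsto f(-iz)$, by a rotation of the $z$-plane. To prove \eqref{eq_S}, fix a point $p=(z_0,w_0)$ of its left-hand side, with $z_0=x_0+iy_0$. We will construct a family of analytic discs that starts at a point, reaches $p$, and keeps its boundary in $V(f\circ S;\eps)\cap\overline B(p;r)$.

The path $\gamma(t)=f(z_0+i\delta t)$ is $L$-Lipschitz, and $|w_0-\gamma(t_0)|\le\eps/2$. Suppose first that $t_0\le\cos(x_0/\eta)$. Choose $m\in2\pi\Z$ so that $u_0=x_0/\eta-m$ lies in $[-\pi,\pi]$, and set
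\[
 z(\zeta)=\eta(m+\zeta)+iy_0,\qquad \zeta=u+iv.
\]
Then
\begin{equation}\label{eq_setup}
 z(u_0)=z_0,\qquad t_0\le\cos u_0,\qquad |f(S(z(\zeta)))-\gamma(\cos u)|\le L\eta|\zeta-u_0|.
\end{equation}
If instead $t_0>\cos(x_0/\eta)$, we choose $m\in\pi+2\pi\Z$, and replace $\gamma(t)$ by $\gamma(-t)$ and $t_0$ by $-t_0$. Then \eqref{eq_setup} holds again, and the rest of the proof is unchanged.

Let $\kappa=\eps/(24L)$ and $\sigma=(\kappa/10)^2$, and take $P$ from Lemma \ref{lem_gauss}. For $t\in[t_0,1]$, consider the compact sets
\begin{align*}
 K_t&=\{\zeta:|u|\le\pi,\ t+\sigma v^2\le\cos u\},\\
 C_t&=\{\zeta:|u|\le\pi,\ t+\sigma v^2=\cos u\}.
\end{align*}
Since $t\ge-1$, any point of $K_t$ with $|u|=\pi$ belongs to $C_t$. Hence $\partial K_t\subset C_t$. Also, $K_1=C_1=\{0\}$ and $u_0\in K_{t_0}$. On $K_t$ we have $|v|\le\sqrt{2/\sigma}$, and therefore
\begin{gather}
 L\eta|\zeta-u_0|\le L\eta\big(2\pi+\sqrt{2/\sigma}\big)\le\frac{21L\eta}{\kappa}\le\frac\eps4,\label{eq_z}\\
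 |(t-\sigma\zeta^2)-(t+\sigma v^2)|=\sigma|u^2+2iuv|\le\pi^2\sigma+2\pi\sqrt{2\sigma}\le\kappa.\notag
\end{gather}
By the choice of $P$, the last inequality gives
\begin{equation}\label{eq_w}
 |P(t-\sigma\zeta^2)-\gamma(t+\sigma v^2)|\le3L\kappa=\frac\eps8,\qquad\zeta\in K_t.
\end{equation}

Now define entire maps $h_t:\C\to\C^2$ by
\[
 h_t(\zeta)=\big(z(\zeta),\,P(t-\sigma\zeta^2)+c\big),\qquad c=w_0-P(t_0-\sigma u_0^2).
\]
Then $h_{t_0}(u_0)=p$, and $|c|\le\eps/2+\eps/8$ by \eqref{eq_w}. For $\zeta\in C_t$, the estimates \eqref{eq_setup}, \eqref{eq_z} and \eqref{eq_w} yield
\[
 |P(t-\sigma\zeta^2)+c-f(S(z(\zeta)))|\le\frac\eps8+\frac{5\eps}8+\frac\eps4=\eps.
\]
Since $t+\sigma v^2$ and $t_0$ both lie in $[-1,1]$, they also yield
\[
 |h_t(\zeta)-p|\le\frac\eps4+\osc(f;2\delta)+\frac{2\eps}8\le r.
\]
Thus the compact set $Y=\bigcup_t h_t(C_t)$ lies in $V(f\circ S;\eps)\cap\overline B(p;r)$.

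We finish with the continuity principle. Let $\Omega\subsetneq\C^2$ be a pseudoconvex open set containing $Y$, and put $d=\dist(Y,\C^2\setminus\Omega)>0$. Let $I$ be the set of $t\in[t_0,1]$ with $h_t(K_t)\subset\Omega$. It contains $1$, and it is relatively open because $\{(t,\zeta):\zeta\in K_t\}$ is compact. For $t\in I$, the maximum principle gives $\dist(h_t(\zeta),\C^2\setminus\Omega)\ge d$ on $K_t$. If $t_j\in I$ and $t_j\to t$, then each $\zeta\in K_t\setminus C_t$ belongs to $K_{t_j}$ for large $j$, so $h_t(\zeta)\in\Omega$. As $h_t(C_t)\subset Y$, it follows that $t\in I$. Hence $I=[t_0,1]$, and $p\in\Omega$.
\end{proof}

Two successive corrugations fill a whole horizontal tube.

\begin{lemma}\label{lem_two}
Let $f$ be a homeomorphism of $\C$ such that $f$ and $f^{-1}$ are $L$-Lipschitz. Let $\delta,\eps\in(0,1]$ and $M\ge100L/\eps$. Put $\Psi=S\circ S'$, where
\[
 S(z)=z+i\delta\cos(M^2x),\qquad S'(z)=z+\delta\cos(M^6y).
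\]
Then $\Psi$ is a real-analytic diffeomorphism that preserves area and orientation and moves no point by more than $2\delta$. The map $f\circ\Psi$ and its inverse are $M^9$-Lipschitz, and
\[
 H(f;\delta)\prec_r V(f\circ\Psi;\eps),\qquad r=2\osc(f;4\delta)+2\eps.
\]
\end{lemma}

\begin{proof}
The first assertion is clear. The maps $S^{\pm1}$ are $2M^2$-Lipschitz and the maps $(S')^{\pm1}$ are $2M^6$-Lipschitz. Since $4LM^8\le M^9$, the Lipschitz bound follows.

Every point of $H(f;\delta)$ lies on the graph $\Gamma$ of $f(\cdot+\delta s+i\delta t)$ for some $s,t\in[-1,1]$. Let $F=f\circ S$. As $M^{-2}\le(\eps/(100L))^2$, we may apply \eqref{eq_S} with $\eps/2$ in place of $\eps$. Translating the result by $(-\delta s,0)$, we get
\[
 \Gamma\prec_{r_1}V\big(F(\cdot+\delta s);\eps/2\big),\qquad r_1=\osc(f;2\delta)+\eps/2.
\]
The map $F$ is $2LM^2$-Lipschitz, and $M^{-6}\le(\eps/(100LM^2))^2$. So \eqref{eq_S'} applies to $F$ and gives
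\[
 V\big(F(\cdot+\delta s);\eps/2\big)\prec_{r_2}V(F\circ S';\eps),\qquad r_2=\osc(F;2\delta)+\eps.
\]
Since $\osc(F;2\delta)\le\osc(f;4\delta)$, Remark \ref{rmk_rel} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Fix $0<\delta_0\le1/10$ and let $\delta_{n+1}=\delta_n^{20}$ for $n\ge0$. It is convenient to put $\delta_{-1}=\delta_0$. Let $\Psi_n$ be the map of Lemma \ref{lem_two} with $\delta=\delta_n$ and $M=\delta_{n+1}^{-2}$, and define
\[
 f_0(z)=\bar z,\qquad f_{n+1}=(f_n\circ\Psi_n)^{-1}.
\]
Each $f_n$ is a real-analytic diffeomorphism that preserves area and reverses orientation. Passing to the inverse exchanges the roles of $z$ and $w$ at every step.

We claim that $f_n$ and $f_n^{-1}$ are $\delta_n^{-18}$-Lipschitz. This is clear for $n=0$. If it holds for $n$, then Lemma \ref{lem_two} applies to $f_n$ with $L=\delta_n^{-18}$ and $\eps=\delta_{n+1}$, because
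\[
 100L/\eps\le\delta_n^{-20}\delta_{n+1}^{-1}=M.
\]
As $M^9=\delta_{n+1}^{-18}$, the claim holds for $n+1$. The same lemma gives
\begin{equation}\label{eq_step}
 H(f_n;\delta_n)\prec_{r_n}V(f_{n+1}^{-1};\delta_{n+1})=\iota H(f_{n+1};\delta_{n+1}),
\end{equation}
where $r_n=2\osc(f_n;4\delta_n)+2\delta_{n+1}$.

We next prove convergence. For $n\ge1$, we have $f_n=\Psi_{n-1}^{-1}\circ f_{n-1}^{-1}$, so
\begin{equation}\label{eq_inv}
 \|f_n-f_{n-1}^{-1}\|\le2\delta_{n-1}.
\end{equation}
Combining this with the Lipschitz bound for $f_{n-1}^{-1}$, we obtain
\begin{equation}\label{eq_osc}
 \osc(f_n;4\delta_n)\le4\delta_{n-1}+4\delta_n\delta_{n-1}^{-18}\le5\delta_{n-1}.
\end{equation}
The bound $\osc(f_0;4\delta_0)\le5\delta_{-1}$ holds as well. Since $f_{n+2}=\Psi_{n+1}^{-1}\circ f_n\circ\Psi_n$, it follows that
\[
 \|f_{n+2}-f_n\|\le2\delta_{n+1}+\osc(f_n;2\delta_n)\le6\delta_{n-1},\qquad n\ge0.
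\]
Thus the $f_n$ with $n$ even converge uniformly to a continuous map $f$, those with $n$ odd converge uniformly to a continuous map $\tilde f$, and
\begin{equation}\label{eq_conv}
 \|f-f_n\|\le7\delta_{n-1}\quad(n\text{ even}),\qquad\|\tilde f-f_n\|\le7\delta_{n-1}\quad(n\text{ odd}).
\end{equation}
By \eqref{eq_inv}, $f_{2k}^{-1}\to\tilde f$ uniformly. Passing to the limit in $f_{2k}\circ f_{2k}^{-1}=f_{2k}^{-1}\circ f_{2k}=\operatorname{id}$ shows that $f$ is a homeomorphism with inverse $\tilde f$. We have $\|f-\bar z\|\le7\delta_0$. In particular, $f$ has degree $-1$, so it reverses orientation.

Let $\alpha=20^{-4}$. If $n\ge2$ is even and $\delta_{n+3}<r\le\delta_{n+1}$, then \eqref{eq_conv} gives
\[
 \osc(f;r)\le14\delta_{n-1}+\delta_n^{-18}\delta_{n+1}\le15\delta_{n-1}=15\delta_{n+3}^\alpha\le15r^\alpha.
\]
Odd values of $n$ give the same estimate for $f^{-1}$. This proves (3).

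We turn to (2). Put $T_n=\iota^nH(f_n;\delta_n)$. By \eqref{eq_step} and \eqref{eq_osc}, $T_n\prec_{r_n}T_{n+1}$ with $r_n\le11\delta_{n-1}$. Hence, by Remark \ref{rmk_rel},
\begin{equation}\label{eq_chain}
 T_n\prec_{12\delta_{n-1}}T_m,\qquad 1\le n<m.
\end{equation}
Let $D=\overline B(a;\rho)$. Fix an even $n\ge2$ with $12\delta_{n-1}\le\rho/4$, and let
\[
 W=\{(z,w):|z-a|<\rho/4,\ |z-f_n^{-1}(w)|<\delta_n\}\subset T_n.
\]
This set is open and contains $(a,f_n(a))$.

Let $\Omega$ be any pseudoconvex open neighbourhood of $\Gamma_D(f)$. For even $m$, a point of $T_m$ has the form $(z,f_m(z'))$ with $|z-z'|\le\delta_m$. By \eqref{eq_conv}, it lies within $\delta_m+7\delta_{m-1}$ of $(z',f(z'))$. Since $\Gamma_D(f)$ is compact, we conclude that
\[
 T_m\cap\{|z-a|\le\rho/2\}\subset\Omega
\]
for all large even $m$. So $T_m\cap\overline B(p;12\delta_{n-1})\subset\Omega$ for every $p\in W$, and \eqref{eq_chain} gives $W\subset\Omega$. As $W$ does not depend on $\Omega$, this and Lemma \ref{lem_hull} prove (2).

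Finally, a graph has empty interior, so $W$ contains a point outside $\Gamma_D(f)$. Lemma \ref{lem_hull} now gives (1). \qed

\section{Proofs of Theorem \ref{thm_roots} and its corollary}\label{sec_roots}

The idea is to differentiate the identity $\int g_a^t\,d\mu=0$ in $a$, for an annihilating measure $\mu$. If the Cauchy transform of $\mu$ did not vanish at $a$, this would make the graph of $f$ tangent to a complex line. As $f$ has no regularity, the scales have to be chosen with some care.

\begin{proof}[Proof of Theorem \ref{thm_roots}]
Let $\mu$ be a complex Borel measure on $X$ that annihilates every $g_a^{1/n}$. By the differentiation theorem for locally finite measures, almost every $a\in\C$ satisfies
\begin{equation}\label{eq_good}
 |\mu|(B(a;r))+\area f(B(a;r))=O(r^2)\quad\text{as }r\to0.
\end{equation}
Fix such a point and put $b=f(a)$. Then $\mu$ has no atom at $a$, and $|z-a|^{-1}$ is $|\mu|$-integrable. We will show that, for each $t=1/n$,
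\[
 c_1:=\int\frac{g_a^t(z)}{z-a}\,d\mu(z)=0.
\]
Letting $n\to\infty$, we then get $\int(z-a)^{-1}d\mu(z)=0$ by dominated convergence. A compactly supported measure whose Cauchy transform vanishes almost everywhere is zero (see \cite[Section II.8]{Ga69}), so the theorem will follow from the Hahn--Banach theorem.

Fix $t$, and suppose that $c_1\neq0$. For $r,s\in(0,1)$, let $U$ be the component containing $a$ of the open set $\{z:|z-a|<r,\ |f(z)-b|<s\}$. At each point of $\partial U$, either $|z-a|=r$ or $|f(z)-b|=s$. Let $a'\in\overline U$ and $b'=f(a')$. For $z\in X\setminus\{a\}$, write
\[
 A=\frac{a'-a}{z-a},\quad B=\frac{b'-b}{f(z)-b},\quad\alpha=\frac r{|z-a|},\quad\beta=\frac s{|f(z)-b|},
\]
so that $|A|\le\alpha$ and $|B|\le\beta$. If $\alpha,\beta\le1/2$, then
\[
 G(z,a')-G(z,a)=\Log(1-A)+\Log(1-B),
\]
with principal branches. Indeed, the two sides have the same exponential, are continuous in $a'$ on the connected set $\overline U$, and vanish at $a'=a$. So, in this range,
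\[
 g_{a'}^t-g_a^t=-tg_a^t\,(A+B)+O(\alpha^2+\beta^2).
\]
Outside this range, we use only that $g_a^t$ and $g_{a'}^t$ are uniformly bounded on $X$. With $\theta(\lambda)=\min\{\lambda,\lambda^2\}$, we obtain on all of $X\setminus\{a\}$ the estimates
\begin{align}
 |g_{a'}^t-g_a^t+tg_a^t\,(A+B)|&\le C\big(\theta(\alpha)+\theta(\beta)\big),\label{eq_exp1}\\
 |g_{a'}^t-g_a^t+tg_a^t\,A|&\le C\big(\theta(\alpha)+\min\{1,\beta\}\big),\label{eq_exp2}
\end{align}
where $C$ is independent of $r$, $s$, $a'$ and $z$. By dominated convergence, $\int\theta(\alpha)\,d|\mu|=o(r)$ as $r\to0$. We now distinguish two cases, according to the growth of
\[
 m(s)=|\mu|\big(\{z:|f(z)-b|<s\}\big).
\]

\smallskip
\noindent{\em Case 1: $m(s)/s^{3/2}$ is bounded.} Then $|f-b|^{-1}$ is $|\mu|$-integrable, and $\int\theta(\beta)\,d|\mu|=o(s)$. Take $s=r\to0$ and put $c_2=\int g_a^t\,(f-b)^{-1}d\mu$. Since $\mu$ annihilates $g_a^t$ and $g_{a'}^t$, \eqref{eq_exp1} gives
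\begin{equation}\label{eq_line}
 c_1(a'-a)+c_2(f(a')-b)=o(r),\quad\text{uniformly for }a'\in\overline U.
\end{equation}
Suppose that $c_2\ne0$. On $\partial U$ we have $\max\{|a'-a|,|f(a')-b|\}=r$, so \eqref{eq_line} shows that $|a'-a|$ is at least a fixed multiple of $r$ there. Hence, for small $r$, the linear homotopy from $f(a')-b$ to $-(c_1/c_2)(a'-a)$ has no zeros on $\partial U$. The Brouwer degree $\deg(f,U,b)$ is then $+1$, although $f$ reverses orientation. So $c_2=0$, and \eqref{eq_line} becomes
\begin{equation}\label{eq_thin}
 \max_{a'\in\overline U}|a'-a|=o(r).
\end{equation}

\smallskip
\noindent{\em Case 2: $m(s)/s^{3/2}$ is unbounded.} Given $s'>0$, choose $s\ge s'$ at which this quotient is at least half of its supremum over $[s',\infty)$. As $m$ is bounded, letting $s'\to0$ produces a sequence of values $s\to0$ such that $m(s)>0$ and
\[
 m(\lambda s)\le2\lambda^{3/2}m(s),\qquad\lambda\ge1.
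\]
Take $r=m(s)^{1/2}$, which tends to $0$ because $\mu$ has no atom at $a$. Splitting the integral below at $\lambda=r^{-4/3}$, we find that
\[
 \int\min\{1,\beta\}\,d|\mu|=\int_1^\infty\frac{m(\lambda s)}{\lambda^2}\,d\lambda\le\big(4+|\mu|(X)\big)r^{4/3}=o(r).
\]
Now \eqref{eq_exp2} gives $c_1(a'-a)=o(r)$ uniformly on $\overline U$. So \eqref{eq_thin} holds along our sequence.

\smallskip
In both cases, \eqref{eq_thin} implies that $|f-b|=s$ on all of $\partial U$ once $r$ is small. Thus $U$ is open and closed in the connected set $f^{-1}(B(b;s))$, and coincides with it. By \eqref{eq_good} and \eqref{eq_thin},
\[
 m(s)+\pi s^2=|\mu|(U)+\area f(U)=o(r^2).
\]
This is impossible, since $s=r$ in Case 1 and $m(s)=r^2$ in Case 2. Therefore $c_1=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_crit}]
Suppose that $e^{p_j}\to g_a$ locally uniformly, where the $p_j$ are polynomials in $z$ and $f$. Let $D$ be a closed disc centred at $a$. After adding constants from $2\pi i\Z$, we may assume that $p_j\to G(\cdot,a)$ at one point of $\partial D$. For small $\rho>0$, the annulus $D\setminus B(a;\rho)$ is connected and $g_a$ has no zeros on it, so $p_j\to G(\cdot,a)$ uniformly there. On $B(a;\rho)$, the moduli $|e^{p_j/n}|$ converge uniformly to $|g_a|^{1/n}$, which is small when $\rho$ is small. Hence $e^{p_j/n}\to g_a^{1/n}$ uniformly on $D$. Each $e^{p_j/n}$ is a uniform limit on $D$ of polynomials in $z$ and $f$. As $D$ can be arbitrarily large, Theorem \ref{thm_roots} gives polynomial density.

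Conversely, let $\chi:\C\to[0,1]$ be continuous, equal to $0$ near $a$ and equal to $1$ outside $B(a;\rho)$. The function $h=\chi G(\cdot,a)+(1-\chi)\log\rho$ is continuous on $\C$, and $e^h\to g_a$ uniformly as $\rho\to0$. It remains to approximate $h$ on compact sets by polynomials in $z$ and $f$.
\end{proof}

\section{Examples and Open Questions}\label{sec_ex}

We first check that the H\"older continuity in Theorem \ref{thm_main} cannot be improved to Lipschitz continuity. The argument is that of Wermer \cite{We64} and Preskenis \cite{Pr72}, and we include it only for comparison.

\begin{Prop}\label{prop_lip}
Let $f$ be an orientation-reversing homeomorphism of $\C$. Suppose that $f$ or $f^{-1}$ is differentiable with nonzero Jacobian almost everywhere, as happens when $f$ is locally Lipschitz. Then $\{z,f\}$ is an RD-basis of $\cont(X)$ for every compact $X$.
\end{Prop}

\begin{proof}
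If $f$ is locally Lipschitz, then $f^{-1}$ satisfies the hypothesis by Rademacher's theorem and the area formula. By the symmetry between $z$ and $w$, it suffices to treat the case in which $f$ satisfies it. Let $a$ be a point of differentiability with nonzero Jacobian, and put $c=f_{\bar z}(a)$. Since $|c|>|f_z(a)|$, we have $\operatorname{Re}(g_a/c)\ge0$ near $a$. So, for small $\eps>0$, the function $g_a+\eps c$ has no zeros on $X$, and $|g_a+\eps c|\ge|g_a|/2$ there. The rational functions $(f-f(a))/(g_a+\eps c)$ are thus dominated by $2/|z-a|$, and they tend to $1/(z-a)$ on $X\setminus\{a\}$ as $\eps\to0$. Hence the Cauchy transform of any annihilating measure vanishes almost everywhere.
\end{proof}

\noindent{\bf H\"older maps.} We made no attempt to optimize the exponent $20^{-4}$ obtained in Section \ref{sec_main}.

\begin{ques}
What is the supremum of the exponents $\alpha$ for which a map as in Theorem \ref{thm_main}(1) can be $\alpha$-H\"older?
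\end{ques}

\noindent{\bf Quasiconformal maps.} If $\bar f$ is quasiconformal, then Proposition \ref{prop_lip} applies, and the graph of $f$ over any compact set is rationally convex. The mechanism of Section \ref{sec_corr} therefore cannot produce a counterexample in this class. We do not know whether some other mechanism can.

\begin{ques}
Is $\{z,f\}$ a PD-basis of $\cont(D)$ for every closed disc $D$ when $\bar f$ is quasiconformal?
\end{ques}

\noindent{\bf Convex graphs.} In Theorem \ref{thm_main}, density fails because the graph has a hull. Corollary \ref{cor_crit} leaves open whether this is the only possible reason.

\begin{ques}
Let $f$ be an orientation-reversing homeomorphism such that $\Gamma_D(f)$ is polynomially convex for every closed disc $D$. Must $\{z,f\}$ be a PD-basis of every $\cont(D)$?
\end{ques}

\begin{thebibliography}{10}

\bibitem{DuSi95}
J. Duval and N. Sibony.
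\newblock Polynomial convexity, rational convexity, and currents.
\newblock {\em Duke Math. J.}, 79(2):487--513, 1995.

\bibitem{Ga69}
T. W. Gamelin.
\newblock {\em Uniform algebras}.
\newblock Prentice-Hall, 1969.

\bibitem{GuSh}
P. Gupta and R. Shafikov.
\newblock Rational and polynomial density on compact real manifolds.
\newblock arXiv preprint, 2016.

\bibitem{Ho90}
L. H\"ormander.
\newblock {\em An introduction to complex analysis in several variables}.
\newblock North-Holland, third edition, 1990.

\bibitem{Na54}
J. Nash.
\newblock $C^1$ isometric imbeddings.
\newblock {\em Ann. of Math.}, 60:383--396, 1954.

\bibitem{OP80}
A. G. O'Farrell and K. J. Preskenis.
\newblock Approximation by polynomials in two complex variables.
\newblock {\em Math. Ann.}, 246:225--232, 1980.

\bibitem{OP84}
A. G. O'Farrell and K. J. Preskenis.
\newblock Approximation by polynomials in two diffeomorphisms.
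\newblock {\em Bull. Amer. Math. Soc.}, 10:105--107, 1984.

\bibitem{OP89}
A. G. O'Farrell and K. J. Preskenis.
\newblock Uniform approximation by polynomials in two functions.
\newblock {\em Math. Ann.}, 284:529--535, 1989.

\bibitem{Pr72}
K. J. Preskenis.
\newblock Approximation on disks.
\newblock {\em Trans. Amer. Math. Soc.}, 171:445--467, 1972.

\bibitem{We64}
J. Wermer.
\newblock Approximation on a disk.
\newblock {\em Math. Ann.}, 155:331--333, 1964.

\end{thebibliography}
\end{document}
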